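# A short proof that join corank equals direct corank in free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a finitely generated subgroup of infinite index in a free group $F$ of finite rank. Delgado and Silva proved that if $H$ and one further element generate $F$, then that element can be chosen with no nontrivial power in $H$. We give a short, self-contained proof. The same method works for any number of added generators. This shows that the join corank and the direct corank of $H$ are equal, answering a question of Delgado and Silva.

## 1. Introduction

Let $F$ be a free group of finite rank and let $H\le F$. A subgroup $K\le F$ is a *join complement* of $H$ if $\langle H,K\rangle=F$. It is a *direct complement* if also $H\cap K=1$. The least rank of such a $K$ is called the *join corank*, respectively the *direct corank*, of $H$.

### Previous results

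Suppose that $H$ is finitely generated. Puder [5] showed that its join corank is computable; see also [2, §5]. Delgado and Silva [2, §7] showed that if $H$ has infinite index, then it has a direct complement. Their paper culminates in the following theorem.

**Theorem A** (Delgado–Silva [2, §7.2]). *Let $H\le F$ be finitely generated and of infinite index. Then $H$ has a cyclic direct complement if and only if it has a cyclic join complement.*

They close by asking whether the two coranks agree for every such $H$. To my knowledge, no other proof of Theorem A has appeared, and the question has remained open.

### What is new

The first contribution is a simpler proof of Theorem A. As in [2], we multiply the added generator $u$ by elements of $H$ to obtain a cyclically reduced word whose powers leave the Stallings graph of $H$.

In [2], this is done by comparing the languages readable from the vertices $Hu^i$. One case requires several path-extension constructions, an auxiliary claim on cyclically reduced loops, and a factorial-power argument. The other is excluded using foldings and an induction in an automaton with empty transitions.

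We replace both cases by one count: the double coset $HuH$ contains infinitely many cosets of $H$, so one of them lies outside the Stallings graph. All words in that coset end with the same letter, and it is then easy to pick one that is cyclically reduced.

The second contribution is the extension to all ranks.

**Theorem B.** *Let $H\le F$ be nontrivial, finitely generated and of infinite index. If $F=\langle H,u_1,\dots,u_r\rangle$, then $H$ has a direct complement of rank exactly $r$.*

**Corollary C.** *The join corank and the direct corank of a finitely generated subgroup of infinite index in $F$ are equal. In particular, the direct corank is computable.*

The two preliminary lemmas are classical, and we prove both in full. Lemma 1 records elementary facts about Schreier graphs; see [4, 7]. Lemma 2 is a form of Greenberg's theorem that a nontrivial finitely generated subgroup of $F$ has finite index in its commensurator; see [3] and [4, Proposition 8.9]. The link between the commensurator and the languages compared in [2] is due to Silva and Weil [6]. The last step of Theorem B is a "big powers" argument in the style of Baumslag [1]. The only result we use without proof is Puder's, and only for the last sentence of Corollary C.

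## 2. Two lemmas

Fix a basis of $F$ and identify each element of $F$ with its reduced word. A nontrivial element is *cyclically reduced* if its first and last letters are not mutually inverse.

Let $H\neq 1$ be finitely generated and of infinite index. Theorems A and B are invariant under conjugation, so we may assume from now on that

$$H \text{ contains a cyclically reduced element } c\ne1 .$$

The *Schreier graph* $S$ has the right cosets $Hg$ as vertices, with base vertex $H$. For each basis letter $a$ there is an edge from $Hg$ to $Hga$, which reads $a$ forwards and $a^{-1}$ backwards. A path is *reduced* if it never backtracks, or equivalently if its label is reduced.

Let $\Gamma$ be the union of the closed paths at the base vertex labelled by the members of a finite generating set of $H$. This is a finite connected subgraph of $S$, the Stallings graph of $H$. Every reduced closed path at the base vertex lies in $\Gamma$, because it is obtained by concatenating these paths and their reverses and deleting backtracks.

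It follows that **$S$ consists of $\Gamma$ with trees attached, each at a single vertex.** Indeed, extend a spanning tree of $\Gamma$ to a spanning tree $T$ of $S$. Every edge outside $T$ lies on a reduced closed path at the base vertex, and so belongs to $\Gamma$.

Call a step along an edge *outward* if it increases the distance from $\Gamma$. Each vertex outside $\Gamma$ is entered by exactly one outward step. Every step leaving that vertex, except the reverse of this one, is outward. Hence:

$$\text{in a reduced path, every step after an outward step is outward.}\tag{$*$}$$

**Lemma 1.** *Suppose that $Hg\notin\Gamma$. Then:*

(a) *no element of $H$ has $g$ as a prefix;*

(b) *all elements of $Hg$ end with the same letter, namely the label of the outward step into $Hg$;*

(c) *the cosets $Hgc^k$, for $k\in\mathbb Z$, are pairwise distinct.*

*Proof.* (a) The path from the base vertex labelled by an element of $H$ stays in $\Gamma$.

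(b) An element of $Hg$ labels a reduced path from the base vertex to $Hg$. This path leaves $\Gamma$, so its last step is outward by $(*)$.

(c) Otherwise some $c^k$ with $k\ge1$ labels a closed path at $Hg$. This closed path does not lie in $\Gamma$, so it has an outward step. Going round it forever gives a reduced path, since $c$ is cyclically reduced. By $(*)$ the distance from $\Gamma$ tends to infinity along this periodic path, which is absurd. ∎

**Lemma 2.** *The set*

$$M=\{g\in F : HgH \text{ is a union of finitely many right cosets of } H\}$$

*is a proper subgroup of $F$ containing $H$.*

*Proof.* Clearly $H\subseteq M$. If $HgH=\bigcup_i Hg_i$ and $Hg'H=\bigcup_j Hg'_j$, then

$$Hgg'H\subseteq Hg(Hg'H)=\bigcup_j HgHg'_j=\bigcup_{i,j}Hg_ig'_j .$$

So $M$ is closed under products.

If $g\in M$, the cosets $Hgc^k\subseteq HgH$ cannot all be distinct, so $Hg\in\Gamma$ by Lemma 1(c). Thus $M$ lies in finitely many cosets of $H$, and therefore $M\neq F$.

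Finally, for $g\in M$, two of the cosets $Hg,Hg^2,\dots$ must coincide. Hence $g^k\in H$ for some $k\ge1$, and $g^{-1}=g^{k-1}g^{-k}\in M$. ∎

Since $\Gamma$ is finite, the definition of $M$ gives:

$$\text{if } u\notin M, \text{ then } Huh\notin\Gamma \text{ for some } h\in H.\tag{$**$}$$

## 3. Proof of Theorem A

Every direct complement is a join complement, and for $H=1$ the two notions coincide. So let $H$ be as in Section 2, and suppose that $\langle H,u\rangle=F$.

By Lemma 2, $u\notin M$. By $(**)$, there is $g\in uH$ with $Hg\notin\Gamma$. Take $N$ larger than the length of $g$, and consider

$$c^{N}g\qquad\text{and}\qquad c^{-N}g .$$

They begin with the first letters of $c$ and of $c^{-1}$, which are different. They end with the same letter, by Lemma 1(b). So at least one of them is cyclically reduced; call it $w$.

Every positive power of $w$ has $w$ as a prefix, and $Hw=Hg\notin\Gamma$. Hence $H\cap\langle w\rangle=1$ by Lemma 1(a). Since $w\in HuH$, we also have $\langle H,w\rangle=\langle H,u\rangle=F$. ∎

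## 4. Proof of Theorem B

Keep the notation of Section 2, and suppose that $F=\langle H,u_1,\dots,u_r\rangle$. Each replacement of the $u_i$ below preserves this equality.

**Step 1: move the generators and their inverses off $\Gamma$.**

By Lemma 2, some $u_i$, say $u_1$, lies outside $M$. Replace each $u_i$ that lies in $M$ by $u_1u_i$. Since $M$ is a subgroup, all the $u_i$ and their inverses now lie outside $M$.

For each $i$, use $(**)$ to choose $h_i,h'_i\in H$ such that $Hu_i^{-1}h_i$ and $Hu_ih'_i$ lie outside $\Gamma$. Replace $u_i$ by $h_i^{-1}u_ih'_i$. Writing $u_{-i}=u_i^{-1}$ and $I=\{\pm1,\dots,\pm r\}$, we now have

$$Hu_i\notin\Gamma\qquad\text{for all } i\in I .$$

**Step 2: surround them by large powers of $c$.**

*Claim. There is $N\geq 1$ with the following property. If $i\in I$ and $|p|,|q|\ge N$, then $B=c^{p}u_ic^{q}$ begins with the first letter of $c^p$, ends with the last letter of $c^q$, and satisfies $HB\notin\Gamma$.*

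Consider the infinite reduced paths that start at a vertex $Hu_i$ and read $ccc\cdots$ or $c^{-1}c^{-1}c^{-1}\cdots$. Each visits infinitely many vertices, by Lemma 1(c). Since $\Gamma$ is finite and $S$ is locally finite, each has an outward step. By $(*)$, all its later steps are outward.

There are only finitely many such paths. We can therefore choose $N$ so that, for all $i\in I$ and $|q|\ge N$, the path from $Hu_i$ labelled $c^q$ ends with an outward step.

The endpoint of that path is $Hu_ic^q=HB$. So $HB\notin\Gamma$, and $B$ ends with the last letter of $c^q$ by Lemma 1(b). In the same way, $B^{-1}=c^{-q}u_{-i}c^{-p}$ ends with the last letter of $c^{-p}$. Thus $B$ begins with the first letter of $c^p$, and the claim is proved.

**Step 3: the complement.**

Put

$$w_i=c^{2iN}\,u_i\,c^{2iN}\quad(i\in I),\qquad K=\langle w_1,\dots,w_r\rangle .$$

Then $w_{-i}=w_i^{-1}$, and $\langle H,K\rangle=F$ because $c\in H$.

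Consider a product $w=w_{i_1}\cdots w_{i_m}$ with $m\ge1$ and $i_j+i_{j+1}\neq0$ for $1\le j<m$. Between $u_{i_j}$ and $u_{i_{j+1}}$ stands the power $c^{2(i_j+i_{j+1})N}$. Splitting each of these powers in half gives

$$w=B_1\cdots B_m,\qquad B_j=c^{e_{j-1}}\,u_{i_j}\,c^{e_j},$$

where

$$e_0=2i_1N,\qquad e_j=(i_j+i_{j+1})N\quad(1\le j<m),\qquad e_m=2i_mN .$$

All the $e_j$ satisfy $|e_j|\ge N$. By the claim, $B_j$ ends with the last letter of $c^{e_j}$, and $B_{j+1}$ begins with the first letter of $c^{e_j}$. These two letters do not cancel, because $c^{e_j}$ is cyclically reduced.

Thus the reduced word of $w$ is the concatenation of the reduced words of $B_1,\dots,B_m$. In particular, $B_1$ is a prefix of $w$. Since $HB_1\notin\Gamma$, Lemma 1(a) gives $w\notin H$, and in particular $w\ne1$.

Therefore $w_1,\dots,w_r$ freely generate $K$, and $H\cap K=1$. ∎

## 5. Consequences

*Proof of Corollary C.* If $H=1$, both coranks equal the rank of $F$. Otherwise, apply Theorem B to a basis of a join complement of least rank. This shows that the direct corank exists and is at most the join corank. The reverse inequality holds because direct complements are join complements. Computability follows from Puder's theorem that the join corank can be computed from a finite generating set of $H$ ([5]; see also [2, §5]). ∎

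Theorem B also contains the existence theorem of [2, §7]: *a nontrivial finitely generated subgroup $H\le F$ has a nontrivial direct complement if and only if it has infinite index.* If the index is infinite, apply Theorem B to a basis of $F$. If the index is finite, every element of $F$ has a positive power in $H$. As $F$ is torsion-free, $H$ then meets every nontrivial subgroup nontrivially.
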